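\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\renewcommand{\vec}[1]{\boldsymbol #1}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{A provably convergent renormalisation group scheme for dimer-dimer scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct truncations of the functional renormalisation group flow for four
equal-mass fermions with a zero-range force, and prove that they converge to the
exact dimer-dimer scattering length $a_B$. Each truncation gives an upper bound that
is independent of the cut-off functions. For a suitable choice of $n$ form factors,
the error is less than $8\,(11/13)^{2n}$ times the fermion-fermion scattering length
$a_F$. We also prove, from closed-form expressions, that $0.108<a_B/a_F<0.647$.
\end{abstract}

\maketitle

\section{Introduction}

On the positive side of a broad Feshbach resonance, a cold two-component Fermi gas
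turns into a gas of shallow dimers. Its equation of state is then controlled by the
dimer-dimer scattering length $a_B$, a universal multiple of the fermionic scattering
length $a_F$. Mean-field theory gives $a_B=2a_F$ \cite{Ha}, and a sum of dimer ladders
gives about $0.75a_F$ \cite{PS}. Petrov, Salomon and Shlyapnikov solved the four-body
equation numerically and found $0.6a_F$ \cite{PSS}, as did later diagrammatic
calculations \cite{Bro,LG}. The most precise numerical value we know of is Deltuva's
$0.5986(5)\,a_F$ \cite{Del}.

This ratio is a standard test for methods intended for the many-body problem, among
them the functional renormalisation group (RG) \cite{Wet}. Birse, Krippa and Walet
\cite{BKW} included all local three- and four-body couplings in the running action
and estimated $a_B/a_F=0.58\pm0.02$. Their evidence for convergence is that the
result depends only weakly on the cut-offs, provided the ratio $c_B$ of bosonic to
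fermionic cut-off scales is not large. It does tend to zero as $c_B\to\infty$, and
there is no bound on the neglected momentum dependence. Flows that retain this
dependence are known for three particles \cite{DKS,Tan}; their extension to four
was raised in Ref.~\cite{Flo}.

Rigorous work on this system has dealt with the spectrum. Moser and Seiringer showed
that the four-body energy is bounded below \cite{MS}. Goto has recently proved
stability for all particle numbers, and that $N+N$ fermions have no state below $N$
free dimers \cite{Goto}. With the Kohn principle \cite{SR}, this makes $2a_F$ an
upper bound on $a_B$. We are not aware of a proven positive lower bound, or of an
approximation scheme for $a_B$ with a proven error.

Here we ask whether the flow can be truncated so that convergence is guaranteed, and
how large the error then is. Our truncations expand the four-body vertices in $n$
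momentum-dependent form factors. Writing $a_n$ for the resulting scattering length,
we prove three statements.
\begin{enumerate}
\item[(i)] The truncated flow has no singularity at any scale, and $a_n$ does not
depend on the cut-off functions. For any complete sequence of form factors, $a_n$
decreases to $a_B$.
\item[(ii)] For the form factors of Eq.~(\ref{eq:krylov}) below,
\begin{equation}
0\le a_n-a_B\le 8\,(11/13)^{2n}\,a_F .\label{eq:rate}
\end{equation}
\item[(iii)] The exact scattering length satisfies
\begin{equation}
0.108<\frac{2}{133-360/\pi}\le\frac{a_B}{a_F}<0.647 .\label{eq:window}
\end{equation}
\end{enumerate}
The truncated flows will be seen to integrate to Kohn variational estimates, and the
step to a geometric rate is the one familiar from conjugate gradients \cite{Dan}. What
is new, and underlies all three statements, is an explicit lower bound on the
four-body kernel exactly at the two-dimer threshold, Eq.~(\ref{eq:main}).

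\section{Building blocks}

We set $\hbar$, the fermion mass and $a_F$ to one, so that a dimer has energy $-1$,
and write $dp$ for $d^3\vec{p}/(2\pi)^3$. Fermions 1 and 2 have spin up, 3 and 4 have
spin down, and their momenta add up to zero. We define
\begin{equation}
f_i=p_i^2+1,\qquad s_{ij}=f_i+f_j,\qquad b_{ij}=\frac{f_i-f_j}{f_i+f_j},\qquad
\Sigma=f_1+f_2+f_3+f_4 .
\end{equation}
The free propagator at the two-dimer threshold is $2/\Sigma$. An integral sign without
a measure runs over three independent momenta, and is invariant under relabelling
the particles.

For a zero-range force the wave function is
$(2/\Sigma)(\xi_{24}+\xi_{13}-\xi_{14}-\xi_{23})$. Here
$\xi_{ij}=\xi(\vec{p}_i,\vec{p}_j)$ is the amplitude for finding fermions $i$ and $j$
together with one quantum of the dimer field. For threshold scattering we can take all
such amplitudes to be real, symmetric in their two arguments, and invariant under
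rotations and reflections. We also use
\begin{equation}
\vec{P}=2\vec{x}=\vec{p}_2+\vec{p}_4,\qquad \vec{l}=\tfrac12(\vec{p}_2-\vec{p}_4),\qquad
\kappa=\sqrt{1+x^2},\qquad \omega=\sqrt{l^2+2\kappa^2}.
\end{equation}
Then $dp_2\,dp_4=dP\,dl$, and for isotropic integrands $dP=(4/\pi^2)x^2dx$, with $dx$
the ordinary measure on $(0,\infty)$. The contact condition is the equation of
Ref.~\cite{PSS}, $Q\xi=0$, where $Q=A+K$ and
\begin{equation}
(A\xi)_{24}=\frac{\omega-1}{4\pi}\,\xi_{24}-\int dp_1\,\frac{2\xi_{13}}{\Sigma},\qquad
(K\xi)_{24}=\int dp_1\,\frac{2(\xi_{14}+\xi_{23})}{\Sigma}.\label{eq:AK}
\end{equation}
The operator $A$ describes two independent dimers, and $K$ exchanges a fermion between
them. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product, with a subscript $l$
if $\vec{x}$ is held fixed, and $Q[\eta]=\langle\eta,Q\eta\rangle$ for quadratic forms.
Most of the loops we need follow from
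\begin{equation}
\int\frac{dp}{(p^2+m^2)\,[(\vec{p}-\vec{x})^2+m'^2]}
=\frac{1}{4\pi x}\arctan\frac{x}{m+m'}\label{eq:bubble}
\end{equation}
and its derivatives with respect to $m$ and $m'$.

\subsection{Mean field}

Let $\varphi_{ij}=2/s_{ij}$, so that $\varphi\equiv\varphi_{24}=1/(l^2+\kappa^2)$ and
$\|\varphi\|_l^2=1/(8\pi\kappa)$. Equation~(\ref{eq:bubble}) gives
$\int dp_1\,2\varphi_{13}/\Sigma=(\omega-\kappa)\varphi/4\pi$. At fixed $x$ we
therefore have
\begin{equation}
A\varphi=T\varphi,\qquad T=\frac{\kappa-1}{4\pi}=\frac{x^2}{4\pi(\kappa+1)}.
\end{equation}
Completing the square with this weight, as in Ref.~\cite{MS}, we obtain
\begin{equation}
A[\eta]=T[\eta]+S[\eta],\qquad
S[\eta]=\int\frac{\Delta^2}{\Sigma\,s_{13}s_{24}},\qquad
\Delta=s_{24}\eta_{24}-s_{13}\eta_{13}.\label{eq:TS}
\end{equation}
The term $T$ measures the relative motion of the dimers and $S$ their internal
excitation.

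We work in the Hilbert space $\mathcal H$ of amplitudes for which Eq.~(\ref{eq:TS}) is
finite, with squared norm $A[\eta]$. This choice introduces no extra short-distance
parameter, because bounded functions of compact support are dense. To see this,
restrict $x$ to a compact interval and truncate the values of $\eta/\varphi$; both steps
converge by dominated convergence. Then multiply by a function $h$ that falls from
1 to 0 linearly in $\ln l$ between $l=N$ and $l=N^2$. This converges too, since
$S[h\varphi]=O(1/\ln N)$ on such an interval.

Two dimers at rest correspond to $\xi_0=(2\pi)^3\delta(\vec{P})\varphi$, which satisfies
\begin{equation}
A\xi_0=0,\qquad K\xi_0=J\equiv\frac{1}{f_2f_4},\qquad
\mu\equiv\langle\xi_0,K\xi_0\rangle=\int\frac{dp}{(p^2+1)^3}=\frac{1}{32\pi}.
\end{equation}
With $\xi=\xi_0-\eta$ the scattering equation becomes $Q\eta=J$. This is the
stationarity condition of
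\begin{equation}
a[\eta]=64\pi\bigl(\mu-2\langle J,\eta\rangle+Q[\eta]\bigr).\label{eq:kohn}
\end{equation}
The mean-field result is $a[0]=2$. We show in Sec.~\ref{sec:full} that $a_B$ is the
minimum of this functional.

\subsection{Exchange loops}

Put $\vec{P}'=2\vec{x}'=\vec{p}_1+\vec{p}_4$, so that
$\Sigma/2=(\vec{P}'+\vec{l})^2+\omega^2$. In $K[\eta]=4\int\eta_{24}\eta_{14}/\Sigma$ we use
$2|\eta_{24}\eta_{14}|\le\eta_{24}^2P^2/P'^2+\eta_{14}^2P'^2/P^2$. By
Eq.~(\ref{eq:bubble}), $\int dP'\,2/(\Sigma P'^2)\le1/(4\pi\omega)$. Since
$\omega\ge\sqrt2\,\kappa$ and $\kappa+1\le2\kappa$,
\begin{equation}
|K[\eta]|\le K[|\eta|]\le\int dP\,dl\,\frac{2x^2}{\pi\omega}\,\eta^2
\le8\sqrt2\;T[\eta].\label{eq:schur}
\end{equation}
Hence $Q$ is a bounded form on $\mathcal H$.

We shall also need $K$ between amplitudes $g(x)\varphi^\alpha$ and
$\tilde g(x)\varphi^\beta$, with $\alpha,\beta\in\{1,2\}$. Define
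$\vec{r}=\vec{p}_4-\vec{x}-\vec{x}'$, $\Omega^2=1+x^2+x'^2$ and $E=r^2+\Omega^2=\Sigma/4$.
The matrix element is $\int dP\,dP'\,g(x)\tilde g(x')\,\mathcal K_{\alpha\beta}$, where
\begin{equation}
\mathcal K_{\alpha\beta}(x,x')=\int\frac{dr}{E}\;
\overline{(E+2\vec{r}\cdot\vec{x}')^{-\alpha}}\;\;
\overline{(E+2\vec{r}\cdot\vec{x})^{-\beta}}
\end{equation}
and the bars denote averages over the directions of $\vec{x}'$ and $\vec{x}$.

Substitute $r=\Omega\tan(\theta/2)$ and let $\sigma=x'/\Omega$. The first average is
$\artanh(\sigma\sin\theta)/(E\sigma\sin\theta)$ for $\alpha=1$ and
$E^{-2}(1-\sigma^2\sin^2\theta)^{-1}$ for $\alpha=2$. The integral for $\mathcal K_{22}$
is then elementary. For the other two we use
\[
\artanh(\sigma\sin\theta)=2\sum_{j\ \mathrm{odd}}(-1)^{(j-1)/2}\,\frac{t^j}{j}\,\sin j\theta,
\qquad t=\frac{x'}{\Omega+\kappa},
\]
and its derivative with respect to $\sigma$. With $\kappa'=\sqrt{1+x'^2}$,
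$t'=x/(\Omega+\kappa')$ and $\rho=tt'$, we find
\begin{gather}
\mathcal K_{11}=\frac{1}{8\pi\Omega xx'}\sum_{j\ \mathrm{odd}}\frac{\rho^j}{j^2},\qquad
\mathcal K_{21}=\frac{1}{16\pi\Omega^2\kappa\,xx'}\sum_{j\ \mathrm{odd}}\frac{\rho^j}{j},
\nonumber\\
\mathcal K_{22}=\frac{1}{64\pi\Omega^4(\kappa+\kappa')}
\left[\frac{1}{\kappa\kappa'}+\frac{1}{(\Omega+\kappa)(\Omega+\kappa')}\right].
\label{eq:kernels}
\end{gather}
The limit $x'\to0$ gives the overlaps with $J$, and Eq.~(\ref{eq:bubble}) gives its norm:
\begin{equation}
\langle J,\varphi\rangle_l=\frac{1}{16\pi\kappa^2(\kappa+1)},\qquad
\langle J,\varphi^2\rangle_l=\frac{1}{32\pi\kappa^4(\kappa+1)},\qquad
\|J\|_l^2=\frac{1}{64\pi\kappa^4}.\label{eq:overlaps}
\end{equation}
In particular $\langle J,T^{-1}J\rangle$ is finite, so $\langle J,\eta\rangle$ converges
absolutely and is continuous on $\mathcal H$.

\subsection{Flow equations}

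We now add cut-off functions $R_F(p,k)$ and $R_B(P,k)$ for the fermion and dimer
fields, absorbing the Yukawa coupling into $R_B$. We assume that they are isotropic,
non-negative and bounded, locally Lipschitz in $k$, and $O(k^2)$ as $k\to0$, all
uniformly in momentum. This includes the cut-offs of Ref.~\cite{BKW}, for any $c_B$.

The fermionic cut-off replaces $f_i$ by $f_i+2R_F(p_i,k)$ and the bosonic one adds to
the inverse dimer propagator. We mark the regulated quantities by a subscript $k$.
The four-body kernel becomes
\begin{equation}
Q_k[\eta]=Q[\eta]+R_B[\eta]+\frac12\int\Bigl(\frac1\Sigma-\frac1{\Sigma_k}\Bigr)
(\eta_{24}+\eta_{13}-\eta_{14}-\eta_{23})^2 .
\end{equation}
From $0\le1/\Sigma-1/\Sigma_k\le8\sup R_F/\Sigma^2$ and
$\int dp_1\,\Sigma^{-2}=1/(32\pi\omega)$ we get
\begin{equation}
0\le Q_k[\eta]-Q[\eta]\le(\sup R_F+\sup R_B)\,\|\eta\|^2 .\label{eq:reg}
\end{equation}

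The connected part of the propagator $G=Q_k^{-1}$ is
$-A_k^{-1}(K_k-K_kGK_k)A_k^{-1}$. Amputating the external dimers leaves the running
dimer-dimer vertex $u=\mu_k-\langle J_k,GJ_k\rangle$. Together with the break-up
amplitude $c=GJ_k$, these quantities obey a closed set of flow equations,
\begin{equation}
\dot u=\dot\mu_k-2\langle\dot J_k,c\rangle+\langle c,\dot Q_kc\rangle,\qquad
\dot c=G\,(\dot J_k-\dot Q_kc),\qquad
\dot G=-G\,\dot Q_k\,G,\label{eq:flow}
\end{equation}
where a dot means $\partial_k$. They play the roles of $u_2$, $g'$ and $(\lambda,\nu)$
in Ref.~\cite{BKW}, although $c$ and $G$ are not one-particle irreducible.

To truncate, we pick linearly independent form factors $e_1,\dots,e_n\in\mathcal H$.
These may contain the massless pole $1/x^2$, which the cut-offs remove, so we let them
run as $e_i^k=e_i\,x^2/(x^2+k^2)$. The truncated flow is Eq.~(\ref{eq:flow}) with
$J_k$ and $Q_k$ replaced by
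\begin{equation}
\mathsf J_i(k)=\langle J_k,e_i^k\rangle,\qquad
\mathsf Q_{ij}(k)=\langle e_i^k,Q_ke_j^k\rangle ,
\end{equation}
so that $c$ is an $n$-vector and $G$ an $n\times n$ matrix. At a starting scale
$k=\Lambda$ we impose
\begin{equation}
G=\mathsf Q^{-1},\qquad c=\mathsf Q^{-1}\mathsf J,\qquad
u=\mu_k-\mathsf J^{\rm T}\mathsf Q^{-1}\mathsf J .\label{eq:start}
\end{equation}
If $R_F\to\infty$ with $\Lambda$, the starting values of $u$ and $c$ tend to zero, as
befits a purely fermionic bare action. The output of the truncation is
$a_n=64\pi\,u(k\to0)$.

\section{Results}

\subsection{Positivity at threshold}

The exchange operator has no definite sign, and the bound (\ref{eq:schur}) is far too
weak to show that $Q$ is positive. We shall prove that, for all $\eta\in\mathcal H$,
\begin{equation}
Q[\eta]\ \ge\ \frac{\langle J,\eta\rangle^2}{\mu}+\frac16\,T[\eta]+S'[\eta],\qquad
S'[\eta]=\int\Bigl(1-\frac x\kappa\Bigr)\frac{\Delta^2}{\Sigma\,s_{13}s_{24}}\ge0 .
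\label{eq:main}
\end{equation}

The idea is to split $K$ into a positive part and two remainders, one controlled by
$T$ and the other by $S$. We start from the identities
\begin{equation}
\frac1\Sigma=\frac{f_3}{s_{13}s_{23}}+\frac{f_1f_2-f_3f_4}{\Sigma\,s_{13}s_{23}},\qquad
\frac{2f_3}{s_{13}s_{23}}=\frac{1-b_{13}b_{23}}{s_{12}} .\label{eq:ident}
\end{equation}
We apply them to the term $\eta_{24}\eta_{14}$ of
$K[\eta]=\int(\eta_{24}+\eta_{13})(\eta_{14}+\eta_{23})/\Sigma$, and their relabelled
versions to the other three terms. With $\Delta'=s_{14}\eta_{14}-s_{23}\eta_{23}$, this
gives $K[\eta]=V-X_1+X_2$, where
\begin{equation}
V=2\int\frac{\eta_{24}\eta_{14}}{s_{12}},\qquad
X_1=2\int\frac{b_{13}b_{23}\,\eta_{24}\eta_{14}}{s_{12}},\qquad
X_2=\int\frac{(f_1f_2-f_3f_4)\,\Delta\Delta'}{\Sigma\,s_{13}s_{24}s_{14}s_{23}} .
\end{equation}
The estimates below show that $X_1$ and $X_2$ converge absolutely. So then does $V$,
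by Eq.~(\ref{eq:schur}) and $f_3/(s_{13}s_{23})\le1/(f_1+f_2+f_3)\le4/\Sigma$.

\emph{The term $V$.} The second identity in Eq.~(\ref{eq:ident}), with 4 in place of 3,
reads $1/s_{12}=2f_4/(s_{14}s_{24})+b_{14}b_{24}/s_{12}$. The last term is a positive
kernel at fixed $\vec{p}_4$, because
$1/s_{12}=\int_0^\infty d\tau\,e^{-\tau f_1}e^{-\tau f_2}$. Thus
$V\ge4\int dp_4\,f_4Y^2$, where $Y=\int dp_2\,\eta_{24}/s_{24}$. By symmetry
$\langle J,\eta\rangle=2\int dp_4\,Y/f_4$, and the Cauchy--Schwarz inequality yields
\begin{equation}
V\ge\langle J,\eta\rangle^2/\mu .\label{eq:V}
\end{equation}

\emph{The term $X_2$.} We bound the product of $\Delta/(s_{13}s_{24})$ and
$\Delta'/(s_{14}s_{23})$ by half the sum of their squares, which contribute equally. Now
$2(f_1f_2-f_3f_4)=s_{13}s_{24}(b_{13}+b_{24})$. Also
$|b_{24}|=2|\vec{l}\cdot\vec{x}|/(l^2+\kappa^2)\le x/\kappa$, and the same bound holds for
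$b_{13}$. Therefore
\begin{equation}
|X_2|\le\int\frac{|b_{13}+b_{24}|}{2}\,\frac{\Delta^2}{\Sigma\,s_{13}s_{24}}
\le S[\eta]-S'[\eta].\label{eq:X2}
\end{equation}

\emph{The term $X_1$.} Here we use
$2|b_{13}\eta_{24}\,b_{23}\eta_{14}|\le
\sqrt{f_2/f_1}\,b_{13}^2\eta_{24}^2+\sqrt{f_1/f_2}\,b_{23}^2\eta_{14}^2$,
followed by the Cauchy--Schwarz inequality in $\vec{p}_1$:
\begin{equation}
|X_1|\le\int dP\,dl\;\eta^2\sqrt{N_0N_1},\qquad
N_0=\int dp_1\,\frac{b_{13}^2}{f_1},\qquad
N_1=4f_2\int dp_1\,\frac{b_{13}^2}{s_{12}^2}.\label{eq:X1}
\end{equation}
Symmetrising in 1 and 3 shows that
\[
N_0=\int dp_1\Bigl(\frac1{2f_1}+\frac1{2f_3}-\frac2{s_{13}}\Bigr)=\frac{\kappa-1}{4\pi}=T .
\]

For $N_1$, put $m^2=f_2+1$, $y=\kappa+m$ and $L=y^2+x^2$. Then $s_{12}=p_1^2+m^2$ and
$b_{13}/s_{12}=\varphi_{13}-(1+f_2\varphi_{13})/s_{12}$. We square this and integrate with
Eq.~(\ref{eq:bubble}):
\begin{align}
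\frac{2\pi N_1}{f_2}
&=\frac{(L-f_2)^2}{\kappa L^2}+\frac{(L+f_2)^2}{mL^2}-\frac4x\arctan\frac xy\nonumber\\
&=\frac4y-\frac4x\arctan\frac xy+\frac{4\kappa x^4}{myL^2}
\ \le\ \frac{4x^2}{3y^3}+\frac{4\kappa x^4}{myL^2}.
\end{align}
The second line uses $L-f_2=2\kappa y$ and $L+f_2=2(my+x^2)$. Since
$f_2=(m+1)(m-1)$ and $4(m-1)(\kappa+1)\le y^2$, it follows that
\begin{equation}
\frac{N_1}{T}\le\frac{m+1}{y}\cdot\frac23+\frac{\kappa-1}{y}\cdot\gamma,\qquad
\gamma=\frac{8f_2\,\kappa(\kappa+1)^2}{mL^2}.\label{eq:convex}
\end{equation}
The right-hand side is a weighted average of $2/3$ and $\gamma$.

To bound $\gamma$, let $v=(m-1)/(\kappa+1)$, $w=v(2+v)$ and $z=2\kappa/(\kappa+1)\ge1$.
Then
\[
\gamma=4v\Bigl(1+\frac1m\Bigr)\frac{z}{(w+z)^2},\qquad m\ge1+2v .
\]
If $w>1$, then $v>2/5$, and $z/(w+z)^2\le1/(4w)$ gives
\[
\gamma\le\frac23\Bigl(\frac1{1+2v}+\frac1{2+v}\Bigr)<\frac23 .
\]
If $w\le1$, then $z/(w+z)^2\le(1+v)^{-4}$. Using $7v^2\ge\frac72v-\frac7{16}$ we get
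\[
\frac8\gamma\ge\frac{(1+2v)(1+v)^3}{v}\ge\frac1v+5+9v+7v^2
\ge\frac{73}{16}+\sqrt{50}>\frac{288}{25}.
\]
In both cases $\gamma<25/36$. Equations~(\ref{eq:X1}) and (\ref{eq:convex}) now give
$|X_1|\le\frac56T[\eta]$. Inserting this and Eqs.~(\ref{eq:V}) and (\ref{eq:X2}) into
$Q[\eta]=T[\eta]+S[\eta]+V-X_1+X_2$ completes the proof of Eq.~(\ref{eq:main}).

As a consequence, $Q$ can be compared with an operator that contains no exchange,
$B=A+8\sqrt2\,T$. Equation~(\ref{eq:schur}) says that $Q\le B\le Q+16\sqrt2\,T$, and
Eq.~(\ref{eq:main}) that $T\le6Q$. As $1+96\sqrt2<144$,
\begin{equation}
\tfrac1{144}\,B\le Q\le B .\label{eq:equiv}
\end{equation}

\subsection{Full evolution}\label{sec:full}

By Eq.~(\ref{eq:equiv}), $Q$ defines an equivalent norm on $\mathcal H$. The equation
$Q\eta=J$ therefore has a unique solution $\eta_*\in\mathcal H$, and
\begin{equation}
a[\eta]=a[\eta_*]+64\pi\,Q[\eta-\eta_*].\label{eq:square}
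\end{equation}

Let us check that $a[\eta_*]$ is the scattering length. Projecting the equation on
$\varphi$ gives
\[
T\langle\varphi,\eta_*\rangle_l=\langle\varphi,J\rangle_l-\langle\varphi,K\eta_*\rangle_l .
\]
In the last term $(\eta_*)_{14}$ is integrated against
$8/(s_{24}\Sigma)\le8J_{14}$, so dominated convergence applies as $x\to0$. The
right-hand side tends to $\mu-\langle J,\eta_*\rangle=a[\eta_*]/64\pi$. Since
$T\simeq P^2/32\pi$, the coefficient of $\varphi$ in $\xi_0-\eta_*$ behaves at small $P$ as
$(2\pi)^3\delta(\vec{P})-4\pi a[\eta_*]/P^2$. This is the Fourier transform of
$1-a[\eta_*]/R$, with $R$ the distance between the dimers. Hence $a_B=a[\eta_*]$.

We turn to the truncated flow. Because $Q_k\ge Q\ge T/6$, the matrix $\mathsf Q(k)$ is
positive definite for every $k>0$. The expressions (\ref{eq:start}) are thus finite at
all scales, and differentiation shows that they solve the flow equations. The solution
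is unique, as these equations are polynomial in the couplings with locally bounded
coefficients.

As $k\to0$, dominated convergence gives $e_i^k\to e_i$ in $\mathcal H$, $\mu_k\to\mu$ and
$\mathsf J_i\to\langle J,e_i\rangle$. It also gives $k^2\|e_i^k\|^2\to0$, because
$k^2x^4/(x^2+k^2)^2\le\min(k^2,x^2)$ is bounded by a multiple of $T$ for $k\le1$.
Equation~(\ref{eq:reg}) then implies $\mathsf Q_{ij}\to\langle e_i,Qe_j\rangle$. With
$\mathcal H_n$ the span of the form factors, we conclude that
\begin{equation}
a_n=\min_{\eta\in\mathcal H_n}a[\eta]=a_B+64\pi\min_{\eta\in\mathcal H_n}Q[\eta-\eta_*].
\label{eq:end}
\end{equation}
The cut-offs and $\Lambda$ have dropped out. The last term is non-negative, cannot grow
when a form factor is added, and tends to zero if the sequence is complete. This
proves (i).

For (ii) we choose
\begin{equation}
e_j=Z^{j-1}B^{-1}J,\qquad Z=B^{-1}Q .\label{eq:krylov}
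\end{equation}
No exchange problem has to be solved to build these: at fixed $x$, $B$ describes two
independent dimers with $1/a_F$ shifted by $-8\sqrt2\,(\kappa-1)$. If the $e_j$ become
linearly dependent, their span contains $\eta_*$ and the truncation is already exact.

Since $B^{-1}J=Z\eta_*$, the vectors $\eta_*-\eta$ with $\eta\in\mathcal H_n$ are precisely
the vectors $p(Z)\eta_*$, where $p$ is a polynomial of degree at most $n$ with $p(0)=1$.
The operator $Z$ is self-adjoint for the scalar product defined by $Q$, and
Eq.~(\ref{eq:equiv}) places its spectrum in $[1/144,1]$. The Chebyshev polynomial of
that interval, normalised to $p(0)=1$, is bounded there by $2\,(11/13)^n$. Setting
$\eta=0$ in Eq.~(\ref{eq:square}) gives $64\pi Q[\eta_*]=2-a_B$, and so
\begin{equation}
0\le a_n-a_B\le4\,(11/13)^{2n}\,(2-a_B).
\end{equation}
Equation~(\ref{eq:rate}) follows because $a_B>0$, as we show in the next subsection.

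The same ingredients bound the error of any approximate solution $\eta\in\mathcal H$,
however it was obtained. Equation~(\ref{eq:square}) and $Q\ge T/6$ give
\begin{equation}
a[\eta]-384\pi\int dP\,dl\,\frac{(J-Q\eta)^2}{T}\ \le\ a_B\ \le\ a[\eta].\label{eq:post}
\end{equation}

\subsection{Lower bound}

At fixed $x$, split $\eta$ into a part $\eta_\parallel$ proportional to $\varphi$ and an
orthogonal part $\eta_\perp$. In terms of $F=\eta/\varphi$, and using
$\varphi\le1/\kappa^2$, the contribution of that value of $x$ to $S$ is
\[
\frac12\int dl\,dp_1\,\frac{\varphi_{24}^2\varphi_{13}^2\,(F_{24}-F_{13})^2}{\varphi_{24}+\varphi_{13}}
\ \ge\ \frac{\kappa^2}{2}\,\|\varphi\|_l^2\,\|\eta_\perp\|_l^2
=\frac{\kappa}{16\pi}\,\|\eta_\perp\|_l^2 .
\]
Moreover $(\kappa-1)/6+(\kappa-x)/4\ge(5-\sqrt{13})\kappa/12>\kappa/9$. Hence
\begin{equation}
\tfrac16T[\eta]+S'[\eta]\ge\int dP\,\Bigl[\frac{\kappa-1}{24\pi}\|\eta_\parallel\|_l^2
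+\frac{\kappa}{36\pi}\|\eta_\perp\|_l^2\Bigr]\ge\frac{\langle J,\eta\rangle^2}{\mu C},
\end{equation}
where the last step is the Cauchy--Schwarz inequality. From Eq.~(\ref{eq:overlaps}),
\begin{align}
C&=\frac1\mu\int dP\,\Bigl[\frac{24\pi}{\kappa-1}\|J_\parallel\|_l^2
+\frac{36\pi}{\kappa}\|J_\perp\|_l^2\Bigr]\nonumber\\
&=\frac{96}{\pi}\int\frac{dx}{\kappa^3(\kappa+1)}
+\frac{72}{\pi}\int dx\,\frac{(\kappa-1)(\kappa^2+1)}{\kappa^5(\kappa+1)} .
\end{align}
Such integrals are evaluated by setting $x=\tan\vartheta$ and, for the second formula
below, integrating by parts:
\begin{equation}
\int\frac{dx}{\kappa^{q+2}}=W_q\equiv\int_0^{\pi/2}\cos^q\vartheta\,d\vartheta,\qquad
\int\frac{dx}{\kappa^{q+1}(\kappa+1)}=q\,(W_{q-1}-W_q).\label{eq:W}
\end{equation}
The two integrals in $C$ equal $2-\pi/2$ and $5\pi/2-23/3$, so $C=132-360/\pi$. With
$\zeta=\langle J,\eta\rangle/\mu$, Eqs.~(\ref{eq:kohn}) and (\ref{eq:main}) now give
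\begin{equation}
a[\eta]\ge2\Bigl[(1-\zeta)^2+\frac{\zeta^2}{C}\Bigr]\ge\frac{2}{1+C}
\end{equation}
for every $\eta\in\mathcal H$. This is the lower bound in Eq.~(\ref{eq:window}).

\subsection{Upper bound}

For an explicit upper bound we use two form factors that are simpler than those of
Eq.~(\ref{eq:krylov}),
\begin{equation}
e_1=\frac{\pi^2\varphi}{4x^2\kappa^{7/2}},\qquad e_2=\frac{\pi^2\varphi^2}{\kappa^{5/2}} .
\end{equation}
The first describes the scattered wave, and the second lets the dimers change shape
when they overlap. Equations~(\ref{eq:overlaps}) and (\ref{eq:W}) give
\begin{equation}
\langle J,e_1\rangle=9\mu\,\delta,\qquad\langle J,e_2\rangle=4\mu\,\delta,\qquad
\delta=W_{7/2}-W_{9/2}=\frac{5\varpi}{21}-\frac{7\pi}{15\varpi}>0.06516,
\end{equation}
where $\varpi=W_{-1/2}=2.622057\ldots$ is the lemniscate constant.

For the matrix elements of $A$ we use $A\varphi=T\varphi$ and, from Eq.~(\ref{eq:AK}),
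$4\pi A\varphi^2=(2\omega-\kappa-1)\varphi^2-\varphi/2\kappa$. The integrals of $\varphi^3$,
$\varphi^4$ and $\omega\varphi^4$ over $\vec{l}$ are $1/(32\pi\kappa^3)$,
$1/(64\pi\kappa^5)$ and $1/(12\pi^2\kappa^4)$. Writing
$A_{ij}=\langle e_i,Ae_j\rangle/\mu$, we obtain
\begin{gather}
A_{12}=\frac\pi4\Bigl(\frac{5\pi}{32}-\frac{16}{35}\Bigr)=0.02649\ldots,\qquad
A_{11}=7A_{12}=0.18544\ldots,\nonumber\\
A_{22}=\frac\pi2\Bigl[\frac{8}{105}\Bigl(\frac{32}{3\pi}-2\Bigr)-\frac{5\pi}{256}\Bigr]
=0.07060\ldots
\end{gather}

Both form factors are positive, so for $K$ we only need upper bounds on the kernels
(\ref{eq:kernels}). Each of the sums there is at most $\rho/(1-\rho^2)$. From
$(\Omega+\kappa)^2(1-t^4)=4\Omega\kappa$ and $(1-t^4)(1-t'^4)\le(1-\rho^2)^2$ we have
\[
\frac{\rho}{xx'}=\frac1{(\Omega+\kappa)(\Omega+\kappa')}
\le\frac{1-\rho^2}{4\Omega\sqrt{\kappa\kappa'}} .
\]
For $\mathcal K_{22}$ we use $\kappa+\kappa'\ge2\sqrt{\kappa\kappa'}$ and
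$\Omega\ge\kappa,\kappa'$. The results are
\begin{equation}
\mathcal K_{11}\le\frac{\mu}{\Omega^2\sqrt{\kappa\kappa'}},\qquad
\mathcal K_{21}\le\frac{\mu}{2\Omega^3\kappa\sqrt{\kappa\kappa'}},\qquad
\mathcal K_{22}\le\frac{5\mu}{16\,\Omega^4(\kappa\kappa')^{3/2}} .
\end{equation}
The elements $K_{ij}=\langle e_i,Ke_j\rangle/\mu$ therefore satisfy
\begin{align}
K_{11}&\le\iint\frac{dx\,dx'}{\Omega^2\kappa^4\kappa'^4}
=\frac{8\pi}{3}-\frac{13\pi^2}{16}=0.35852\ldots,\nonumber\\
K_{21}&\le2\iint\frac{x^2\,dx\,dx'}{\Omega^3\kappa^4\kappa'^4}
=\frac\pi8\,(28\ln2-19)=0.1602\ldots,\nonumber\\
K_{22}&\le5\iint\frac{x^2x'^2\,dx\,dx'}{\Omega^4\kappa^4\kappa'^4}
=\frac{85\pi^2}{16}-\frac{50\pi}{3}=0.07239\ldots
\end{align}
In the first and third lines the $x'$ integrals are
$\pi(\kappa+2)/[4\kappa(\kappa+1)^2]$ and $\pi/[4\kappa(\kappa+1)^3]$, and what remains is
elementary. In the second we write $\Omega^2=\kappa^2\kappa'^2-x^2x'^2$ and expand in
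$(xx'/\kappa\kappa')^2$. The double integral becomes
\[
16\sum_{j\ge0}\binom{2j}{j}\frac{4^{-j}}{(2j+3)^2(2j+5)^2},
\]
which is summed by partial fractions, using
$\sum_j\binom{2j}{j}4^{-j}s^{2j}=(1-s^2)^{-1/2}$.

Collecting these and rounding in the safe direction, we have for $c_1,c_2\ge0$
\begin{equation}
\tfrac12\,a[c_1e_1+c_2e_2]\le1-0.13032\,(9c_1+4c_2)
+0.5440\,c_1^2+0.3736\,c_1c_2+0.1431\,c_2^2 .
\end{equation}
The choices $(c_1,c_2)=(1.08,0)$ and $(0.82,0.75)$ in Eq.~(\ref{eq:end}) give
\begin{equation}
a_0=2,\qquad a_1<0.736,\qquad a_B\le a_2<0.647 ,
\end{equation}
which completes the proof of (iii).

\section{Discussion}

We have shown that the four-fermion flow can be truncated in a way that converges
monotonically and geometrically, for every cut-off in a wide class. This replaces
the numerical evidence of Ref.~\cite{BKW} by a proof, for a different truncation. We have
not shown that the local gradient expansion used there converges. Our scheme also
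shows that insensitivity to the cut-off is not by itself a measure of accuracy: every
$a_n$ is exactly independent of the cut-offs, including $a_0=2$.

The interval (\ref{eq:window}) is much wider than the error quoted for the best
numerical result \cite{Del}. Its merit is that it involves no discretisation,
extrapolation or assumption about the spectrum. With two form factors the upper end
is about 8\% above the numerical value. The lower end is far from sharp, mainly because
Eq.~(\ref{eq:main}) keeps only a sixth of the kinetic term, and we expect the rate in
Eq.~(\ref{eq:rate}) to be pessimistic for the same reason. Narrower proven intervals
need only more form factors, or a bound on the residual in Eq.~(\ref{eq:post}) for an
accurate solution. We have not carried out such a computation.

The proof relies on the equality of the masses and on the closure of the flow in the
four-body sector. The latter is lost at finite density, and it remains open whether a
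comparable inequality can control truncations there.

\end{document}
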